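\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\T}{\mathbb{T}}

\title{The Left Ripple of Byte-Pair Encoding:\\A Short Proof by Unique Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berglund and van der Merwe asked which byte-pair dictionaries let a prepended string disturb a tokenization arbitrarily
far, and whether the reach can be computed efficiently when it is finite. Nidh\"ogg answered for every dictionary. The
reach is computable in polynomial time with certificates, it is infinite exactly when a periodic word has two canonical
tilings with no common cut, and for ordered dictionaries this happens exactly when some rule \((t,t)\) is effective. We
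give a short, self-contained proof of this theorem. It rests on one lemma, that a finite or right-infinite word has at
most one canonical tiling. The reach is then the longest label of a walk in a graph of overlapping tokens, and it is
infinite exactly when the lemma fails for bi-infinite words. No automaton and no lookahead bound is needed.
\end{abstract}

\section{Introduction}

Byte-pair encoding cuts a word into symbols and then merges neighbors, always taking the leftmost occurrence of the best
rule available. One symbol added at the front can change every token of the result. Berglund and van der
Merwe~\cite{bvdm} exhibited this behavior, and asked how to recognize the dictionaries that have it and how to compute
the reach of a prepend for the others. Nidh\"ogg~\cite{nid} defined that reach, the \emph{origin radius}, and settled
both questions. The main theorem of that paper has three parts: an exact polynomial algorithm, a characterization by
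periodic words, and a criterion on the rules.

The proof in~\cite{nid}, the only one we know, uses a different tool for each part. The algorithm squares an automaton
that guesses tokens, and marks the edges on which the two guesses differ. The characterization needs a bound on the
right lookahead, obtained by dividing a run into stages and each stage into episodes (Theorem~4 and Lemmas~23 and~24
there). The criterion needs a further study of the runs on the powers of a word (Theorem~13 there).

We derive all three parts from one lemma, and assume no earlier result. The steps are as follows.

\begin{itemize}
\item Call a tiling canonical if each tile, and each two neighboring tiles, are tokenized as they stand. A finite or
right-infinite word has at most one canonical tiling (Lemma~\ref{lem:unique}). For finite words this is known. The
extension to infinite words is the new idea, and one paragraph proves both cases.
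\item The radius is the longest label of a walk in a graph whose vertices are pairs of overlapping tokens
(Theorem~\ref{thm:every}). This is the idea of the algorithm of~\cite{nid} in a plainer form, with no automaton and no
marks.
\item The radius is infinite exactly when some bi-infinite word has two distinct canonical tilings
(Theorem~\ref{thm:circular}). This slightly strengthens the known characterization, and the lemma replaces the whole
lookahead argument in its proof.
\item An effective rule \((t,t)\) yields a tiling of \(\cdots ttt\cdots\) that differs from its own translate, and so
makes the radius infinite (Theorem~\ref{thm:rule}). This replaces the study of the runs on powers.
\end{itemize}

Table~\ref{tab:results} matches the statements with those of~\cite{nid}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
result & hypothesis & here & in~\cite{nid} \\
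\midrule
exact radius and certificates in polynomial time & none & Theorem~\ref{thm:every} & Theorem~3 \\
infinite radius if and only if two periodic tilings & none & Theorem~\ref{thm:circular} & Theorem~11 \\
an effective self-pair gives infinite radius & none & Theorem~\ref{thm:rule}(i) & Theorem~13 \\
no effective self-pair gives finite radius & ordering condition & Theorem~\ref{thm:rule}(ii) & Theorem~12 \\
\bottomrule
\end{tabular}
\caption{The parts of the main theorem.}
\label{tab:results}
\end{table}

\section{Semantics}

Fix a finite nonempty alphabet \(\Sigma\) and a \emph{dictionary} \(D\), a list of rules
\((u_1,v_1),\dots,(u_m,v_m)\) whose operands are nonempty words. Its size is \(n=|\Sigma|+\sum_i|u_iv_i|\), and \(D_r\)
denotes its first \(r\) rules.

We write words on the real line, one symbol in each \emph{cell} \([p,p+1]\) with \(p\) an integer. A word may be finite,
right-infinite or bi-infinite, and \(w[p,q]\) is the part of \(w\) on the interval \([p,q]\). A \emph{tiling} of a word
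is a set of integer points, its \emph{cuts}, that includes the finite ends of the word and divides it into finite pieces,
its \emph{tiles}. We also write a tiling as the list \(t_1\mid t_2\mid\cdots\) of its tiles.

\begin{definition}[Tokenization]
A \emph{candidate} of a tiling is a pair \((i,c)\) such that the tiles to the left and right of the cut \(c\) are \(u_i\)
and \(v_i\). Candidates are ordered first by \(i\) and then by \(c\). The \emph{run} on a finite word \(w\) starts with a
cut at every integer point, and repeatedly deletes the cut of the least candidate. The tilings it passes through are its
\emph{states}. The last state, the only one without a candidate, is the tokenization \(\T(w)\).
\end{definition}

This is Definition~3 of~\cite{bvdm}, the semantics used in~\cite{nid}. Write \(\T_r\) for the tokenization by \(D_r\).
Since the candidates of \(D_r\) precede all others, the run with \(D\) begins with the run with \(D_r\).

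\begin{definition}[Canonical tilings]
Let \(V\) be the set of finite nonempty words \(t\) for which \(\T(t)\) is a single tile. Let \(E\) be the set of pairs
\((s,t)\in V^2\) with \(\T(st)=s\mid t\). A tiling of a finite or infinite word is \emph{canonical} if every tile is in
\(V\) and every two consecutive tiles form a pair in \(E\).
\end{definition}

A word of \(V\) is a symbol or a product \(u_iv_i\). Hence the words of \(V\) have total length at most \(n\), and \(V\)
and \(E\) are computed by polynomially many runs on words of length at most \(2n\). Any consecutive tiles of a canonical
tiling form a canonical tiling.

\begin{lemma}[Unique tiling]\label{lem:unique}
\textup{(i)} For every finite word \(w\), the tiling \(\T(w)\) is canonical. \textup{(ii)} A finite or right-infinite
word \(w\) has at most one canonical tiling.
\end{lemma}

\begin{proof}
We may assume that \(w\) is nonempty. Let \(S\) be a tiling of \(w\) with least candidate \((i,c)\), and let \(p<q\) be
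cuts of \(S\) such that \(S\cap[p,q]\) is a state of the run on \(w[p,q]\). The candidates of that state are the
candidates of \(S\) strictly between \(p\) and \(q\). Therefore
\begin{equation}\label{eq:local}
\text{if } p<c<q, \text{ then the run on } w[p,q] \text{ deletes } c \text{ next.}\tag{$*$}
\end{equation}

(i) Let \(p<q\) be cuts of \(\T(w)\). By \eqref{eq:local} and induction, every state of the run on \(w\) meets \([p,q]\)
in a state of the run on \(w[p,q]\). As \(\T(w)\cap[p,q]\) has no candidate, it is \(\T(w[p,q])\). Apply this to one tile
and to two consecutive tiles.

(ii) Let \(A\) and \(B\) be canonical tilings of \(w\). A \emph{window} is the interval covered by one tile, or by two
consecutive tiles, of \(A\) or of \(B\). Call a set of integer points of \(w\) \emph{good} if it meets every window in a
state of the run on that window. The set of all integer points is good. Every good set contains \(A\cup B\), and so is a
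tiling. The states of a window form a finite chain under inclusion, so the intersection \(S\) of all good sets is good.
Suppose that \(S\) has a candidate. Since \(w\) has a left end, there is a least one, \((i,c)\). By \eqref{eq:local},
every window with \(c\) in its interior deletes \(c\) next. Hence \(c\notin A\cup B\), for otherwise \(c\) would be the
middle cut of a two-tile window, whose run never deletes it. So \(c\) is an end of no window, and \(S\setminus\{c\}\) is
good, contrary to the choice of \(S\). Thus \(S\) has no candidate, and it meets every window in the last state. For the
one-tile windows this says that \(S=A\) and \(S=B\).
\end{proof}

The left end is needed. Under the single rule \((a,a)\), the left-infinite word \(\cdots aaa\) has the two canonical
tilings \(\cdots\mid aa\mid aa\) and \(\cdots\mid aa\mid aa\mid a\).

\section{The ripple and the mirrored constant}

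To compare \(\T(x)\) with \(\T(yx)\), place \(x\) on \([0,|x|]\) and \(yx\) on \([-|y|,|x|]\).

\begin{definition}[The two measures]
The \emph{origin ripple} \(\rho(y,x)\) is the least integer \(r\ge0\) such that every cell of \(x\) to the right of \(r\)
lies in the same tile, as an interval, in \(\T(x)\) and \(\T(yx)\). The \emph{mirrored quantity} \(\mu(y,x)\) is the least
integer \(r\ge0\) such that, for every cut \(c\ge r\) of \(\T(x)\), the tiling \(\T(yx)\) ends with the tiles of \(\T(x)\)
after \(c\). For a symbol \(a\), put \(R_a=\sup_x\rho(a,x)\) and \(L_a=\sup_x\mu(a,x)\). The \emph{origin radius} \(R\)
and the \emph{mirrored constant} \(L\) are the suprema of \(\rho\) and \(\mu\) over all finite words \(y\) and \(x\).
\end{definition}

\begin{lemma}[First common cut]\label{lem:cut}
\textup{(i)} Let \(c\) be the least common cut of \(\T(x)\) and \(\T(yx)\). Then \(\rho(y,x)=c\). If \(c=0\) then
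\(\mu(y,x)=0\), and otherwise \(\mu(y,x)=c-|s|+1\), where \(s\) is the tile of \(\T(x)\) ending at \(c\). Neither value
changes when \(x\) is replaced by \(x[0,c]\). \textup{(ii)} \(R=\max_aR_a\) and \(L=\max_aL_a\).
\end{lemma}

\begin{proof}
(i) The point \(|x|\) is a common cut, so \(c\) exists. By Lemma~\ref{lem:unique} the two tilings agree after \(c\), and
before \(c\) they are the tokenizations of \(x[0,c]\) and \(y\,x[0,c]\). They share no tile before \(c\), since its left
end would be a smaller common cut. So the cells that change their tile are those in \([0,c]\), and the cuts of \(\T(x)\)
that are lost are those before \(c\). The last of these is \(c-|s|\).

(ii) Prepend \(y\) one symbol at a time. Distances from the left end of the word only grow. So at every step a cell of
\(x\) to the right of \(\max_aR_a\) keeps its tile, and a cut of \(\T(x)\) at or after \(\max_aL_a\) remains a cut.
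\end{proof}

\section{Every dictionary: overlapping tokens}

\begin{definition}[The graph of overlaps]
An \emph{overlap} consists of two words of \(V\), the \emph{top} and the \emph{bottom}, placed on the line so that they
share at least one cell and agree on the cells they share. Overlaps that differ by a translation are identified. The
shared part is the \emph{label}. An overlap is \emph{closed} if its two words end at the same point. Otherwise one word
\(s\) ends first, at a point \(c\), and there is an edge to every overlap obtained by replacing \(s\) with a word \(s'\)
that starts at \(c\) and has \((s,s')\in E\). Call this graph \(G\). A \emph{source} of the symbol \(a\) is an overlap
whose bottom word begins with \(a\), one cell before its top word begins.
\end{definition}

Lay the overlaps of a walk on the line as its edges prescribe. Where an edge replaces a word at \(c\), one label ends and
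the next begins, and \(c\) lies strictly inside the word that is kept. So the labels cover an interval and spell a word on
it, the \emph{label of the walk}. The top words form a canonical tiling of a word that extends this label, and so do the
bottom words. No interior point of the interval is a cut of both.

\begin{lemma}[Walks]\label{lem:walk}
A nonempty word \(x\) has \(\rho(a,x)=|x|\) exactly when it is the label of a walk from a source of \(a\) to a closed
overlap. The top words of such a walk form \(\T(x)\).
\end{lemma}

\begin{proof}
Given such a walk, its top words tile \(x\) and its bottom words tile \(ax\). By Lemma~\ref{lem:unique} these tilings are
\(\T(x)\) and \(\T(ax)\). The point \(0\) lies inside the first bottom word, so their least common cut is \(|x|\).
Conversely, let \(|x|\) be the least common cut. List from left to right the pairs of a tile of \(\T(x)\) and a tile of
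\(\T(ax)\) that share a cell. The first pair is a source of \(a\), and the last is the only closed one. Each other pair is
followed by the pair in which the tile that ends first gives way to the next tile. This is a walk with label \(x\).
\end{proof}

\begin{theorem}[Every dictionary]\label{thm:every}
Let \(G_a\) be the union of the walks from a source of \(a\) to a closed overlap.
\begin{enumerate}
\item If \(G_a\) has a cycle, then \(R_a=L_a=\infty\). There are words \(x_0,x_1,x_2\), with \(x_1\) nonempty, such that
every \(x=x_0x_1^kx_2\) with \(k\ge0\) has \(\rho(a,x)=|x|\), and \(|x|-\mu(a,x)\) does not depend on \(k\).
\item Otherwise \(R_a\) is the largest \(|x|\), and \(L_a\) the largest \(|x|-|s|+1\), over those walks, where \(x\) is
the label of the walk and \(s\) its last top word. Both are zero if there is no such walk.
\end{enumerate}
In time polynomial in \(n\) one can decide which case holds, and compute the three words in the first case, and the two
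values with inputs attaining them in the second. The same holds for \(R\) and \(L\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cut}(i), every positive value of \(\rho(a,\cdot)\) or \(\mu(a,\cdot)\) is taken at a nonempty \(x\)
with \(\rho(a,x)=|x|\). By Lemma~\ref{lem:walk} these \(x\) are the labels of the walks in question, and
\(\mu(a,x)=|x|-|s|+1\). This gives part~2. For part~1, walk from a source to a cycle of \(G_a\), go around it \(k\) times,
and leave it for a closed overlap.

Two words \(s,t\) form fewer than \(|s|+|t|\) overlaps, so \(G\) has at most \(2n^2\) vertices, and it is built in
polynomial time. A forward and a backward search find \(G_a\). It remains to find a cycle or, if there is none, a heaviest
path to each closed overlap, where a vertex weighs the length of its label. For \(R\) and \(L\) use
Lemma~\ref{lem:cut}(ii).
\end{proof}

Theorem~3 of~\cite{nid} expresses this verdict, these values and these certificates through a graph that advances one
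symbol at a time. The vertices entered by the live marked edges of that graph are the overlaps of \(G_a\) with one cell of
the label singled out.

\section{Circularity}

\begin{theorem}[Circularity]\label{thm:circular}
For every dictionary the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The radius \(R\) is infinite.
\item[\textup{(b)}] The graph \(G\) has a cycle.
\item[\textup{(c)}] Some periodic bi-infinite word has two periodic canonical tilings with no common cut.
\item[\textup{(d)}] Some bi-infinite word has two distinct canonical tilings.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cut}(ii) and Theorem~\ref{thm:every} show that (a) implies (b). Given a cycle, follow it forever in both
directions. The labels cover the whole line, and the top and bottom words form the two tilings of (c). Clearly (c)
implies (d).

Finally, suppose that \(R\) is finite, and let \(A\) and \(B\) be canonical tilings of a bi-infinite word \(w\). Given
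\(e\in A\), choose \(p\in A\) with \(p<e-R\), and \(q\in B\) with \(q<p\). By Lemma~\ref{lem:unique},
\(\T(w[p,e])=A\cap[p,e]\). The last cell of \(w[p,e]\) is at distance at least \(R\) from \(p\), so it keeps its tile when
\(w[q,p]\) is prepended. Thus \(\T(w[q,e])\) ends in a tile of \(A\), and continuing it by the tiles of \(A\) after \(e\)
gives a canonical tiling of \(w[q,\infty)\). By Lemma~\ref{lem:unique}(ii) this tiling is \(B\cap[q,\infty)\), so
\(e\in B\). Hence \(A\subseteq B\), and \(A=B\) by symmetry. So (d) implies (a).
\end{proof}

The two tilings of (c), listed over a common period, are what~\cite{nid} calls a circularity certificate. Read one symbol
at a time, they are a cycle in the graph of the second form of Theorem~11 there.

\section{A criterion on the rules}

\begin{definition}[Self-pairs and order]
Rule \(i\) is an \emph{effective self-pair} if it has the form \((t,t)\) and \(\T_{i-1}(tt)=t\mid t\). The dictionary
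satisfies the \emph{ordering condition} if \(u_iv_i\in\{u_j,v_j\}\) implies \(i<j\).
\end{definition}

\begin{theorem}[The self-pair criterion]\label{thm:rule}
\textup{(i)} Every dictionary with an effective self-pair has \(R=\infty\). \textup{(ii)} A dictionary that satisfies the
ordering condition and has no effective self-pair has \(R\le|v_1|+\dots+|v_m|\).
\end{theorem}

\begin{proof}
(i) Let rule \(i\) be the effective self-pair \((t,t)\). Lemma~\ref{lem:unique} for \(D_{i-1}\) gives
\(\T_{i-1}(t^k)=t\mid\cdots\mid t\), so every tile of \(\T(t^k)\) is a power of \(t\). For large \(k\) some word of \(V\)
occurs twice among these tiles. Take the tiles from its first occurrence up to just before its second, and repeat them in
both directions. The result is a canonical tiling \(A\) of \(\cdots ttt\cdots\) whose cuts are multiples of \(|t|\). Not
every multiple is a cut, since \(t\mid t\) has a candidate and so \((t,t)\notin E\). Hence \(A\) and its translate by
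\(|t|\) are distinct canonical tilings of one word, and Theorem~\ref{thm:circular} applies.

(ii) The product \(u_rv_r\) is an operand of no rule of \(D_r\). So for any finite word \(w\), no deletion on the way from
\(\T_{r-1}(w)\) to \(\T_r(w)\) creates a candidate, and each deleted cut lies between tiles \(u_r\) and \(v_r\) of
\(\T_{r-1}(w)\). If there is such a cut then \(u_r\ne v_r\), since otherwise Lemma~\ref{lem:unique}(i) would make rule
\(r\) an effective self-pair.

Now let \(c\) be a common cut of \(\T_{r-1}(x)\) and \(\T_{r-1}(yx)\). They agree after \(c\), by Lemma~\ref{lem:unique}.
If rule \(r\) deletes \(c\) in either, then the tile after \(c\) is \(v_r\) in both. The common cut \(c+|v_r|\) then has
\(v_r\ne u_r\) on its left, and is deleted in neither. So \(\T_r(x)\) and \(\T_r(yx)\) share one of the cuts \(c\) and
\(c+|v_r|\). Start from the common cut \(0\) at \(r=0\), and conclude by Lemma~\ref{lem:cut}(i).
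\end{proof}

\section{Related work}

The closest work is~\cite{nid}, to which the theorem and the definitions of the radius, the mirrored constant and
effectiveness belong. Lemma~\ref{lem:cut} collects facts from its Lemmas~2 and~11 and its Proposition~3. The proof of
Theorem~\ref{thm:rule}(ii) is its argument, which was already short, restated for cuts. The ordering condition is due to
Berglund and van der Merwe, as explained there.

For finite words, Lemma~\ref{lem:unique} is the bigram characterization of Vieira et al.~\cite[Theorem~1]{vieira}. It
also follows from the truncation and gluing results of~\cite[Lemma~2 and Corollary~2]{bvdm}, and \cite{nid} traces an
earlier statement to the documentation of GitHub's \texttt{bpe} crate. Observation \eqref{eq:local} is the step behind
Lemma~2 of~\cite{bvdm} and the projection lemma of~\cite{nid}. Intersecting all good sets is the usual least-fixed-point
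device~\cite{tarski}. We know of no earlier statement of the lemma for infinite words, or of its use in place of a
lookahead bound.

The pattern of the argument has a model in the theory of codes. The graph \(G\) is an overhang graph in the manner of
Sardinas and Patterson~\cite{sp} and of the domino graphs of Head and Weber~\cite{hw}, with both current words kept so
that \(E\) can be checked. Unique factorization of right-infinite words is classically tied to deciphering
delay~\cite{staiger,dlls}, and that of bi-infinite words to circularity and synchronization delay~\cite{dt,vlh}. Those
results concern free concatenation in a code, and we use none of them.

\section{Limitations}

The gain is largest in Theorems~\ref{thm:circular} and~\ref{thm:rule}(i). For Theorem~\ref{thm:every} the proof is
shorter, but the algorithm is of the same kind as before, and its cost is again polynomial in the dictionary written out.
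The two analyses that we bypass also give explicit estimates, namely the lookahead bound of Theorem~4 of~\cite{nid} and
the number of symbols disturbed in \(t^k\) in its Theorem~13. We do not reprove those estimates, nor the results of that
paper on streaming and on the label distance.

\section{Conclusion}

A word with a left end has at most one canonical tiling, because every nonempty set of candidates on it has a least
element. A word without a left end may have several, and the dictionaries for which this happens are exactly those with
infinite origin radius. The graph of overlapping tokens recognizes them by a cycle, and gives the exact radius of all the
others by a heaviest path.

\end{document}
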